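# The Exact Complexity of Flows over Time with Gains, Costs, or Two Commodities

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximum flows over time can be computed in polynomial time. Adding gains, costs, or a second commodity is known to make the problem NP-hard, and the version with costs was recently shown to be PP-hard. We determine the complexity of all three extensions. The generalized maximum flow over time problem is EXPTIME-complete, even on lossy networks. The minimum-cost flow over time problem is PSPACE-complete. The fractional two-commodity flow over time problem is EXPTIME-complete. Each result holds on one fixed acyclic graph, with or without storage at intermediate nodes. In particular, the first and third problems have no polynomial-time algorithm, unconditionally.

## 1. Introduction

### 1.1 The problems

A network is a digraph with a source $s$ without incoming arcs and a sink $d$ without outgoing arcs. Arc $a$ has a rational capacity $u_a>0$, an integer transit time $\tau_a\ge0$, and a rational gain $\gamma_a>0$. The network is *lossy* if all gains are at most 1. Parallel arcs are allowed; they can be removed by subdivision.

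A *flow over time* with integer horizon $T$ consists of measurable rates $f_a:\mathbb R\to[0,u_a]$ that vanish outside $[0,T-\tau_a)$. At each node $v\ne s,d$, the inventory

$$\operatorname{inv}_v(t)=\int_0^t\Big(\sum_{a\text{ into }v}\gamma_af_a(\theta-\tau_a)-\sum_{a\text{ out of }v}f_a(\theta)\Big)d\theta$$

must be nonnegative and must vanish at $t=T$. The flow is *storage-free* if all inventories are identically zero. Its *value* is the total amount arriving at $d$.

We consider three decision problems. All numbers are written in binary, and no network parameter depends on time.

* **Generalized flow over time.** Is there a flow of value at least $K$?
* **Minimum-cost flow over time.** All gains are 1 and arcs have costs $c_a\ge0$. Is there a flow of value $D$ with $\sum_ac_a\int f_a\le K$?
* **Two-commodity flow over time.** All gains are 1. Are there an $s_1$–$d_1$ flow of value $D_1$ and an $s_2$–$d_2$ flow of value $D_2$ whose sum respects the capacities?

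### 1.2 Previous and new results

Ford and Fulkerson [7] solved the problem with one commodity, no gains and no costs. For the three extensions, the best lower bounds we know of are as follows.

| Problem | Previous lower bound | This paper |
|---|---|---|
| Generalized | NP-hard (Chen, Chen, Gao, Jiang, Ma and Yang [2]) | **EXPTIME-complete** |
| Minimum cost | NP-hard (Klinz and Woeginger [13]); PP-hard on a fixed graph (Kamiyama [11]) | **PSPACE-complete** |
| Two commodities | NP-hard (Hall, Hippler and Skutella [10]) | **EXPTIME-complete** |

Generalized flows over time were introduced by Groß and Skutella [9], whose hardness proof uses implicitly encoded gains. Hardness under binary encoding remained open until [2].

All our hardness results use polynomial-time many-one reductions. Each theorem holds both when storage is allowed and when it is forbidden.

**Theorem 1.** *Generalized flow over time is EXPTIME-complete. It remains so for lossy networks on one fixed acyclic graph in which every $s$–$d$ path has three arcs.*

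**Theorem 2.** *Minimum-cost flow over time is PSPACE-complete. It remains so on one fixed acyclic graph, even if $D$ is the maximum flow value for horizon $T$ and $T$ is the least horizon that admits value $D$.*

**Theorem 3.** *Two-commodity flow over time is EXPTIME-complete. It remains so on one fixed acyclic graph with fixed capacities in $\{1,2,3\}$.*

The standard exact method for these problems is time expansion, whose running time is polynomial in $T$. For two of the problems, a power of $T$ is unavoidable.

**Corollary 4.** *There is a constant $c>0$ such that no deterministic algorithm decides generalized flow over time, or two-commodity flow over time, in time $T^c\cdot\mathrm{poly}(\text{input length})$.*

The theorems also limit the structure of solutions. Ford and Fulkerson's optimal flows have polynomial-size descriptions whose feasibility and objective value can be checked in polynomial time. Minimum-cost flows have no such descriptions in general unless NP = PSPACE. The other two problems have none unless NP = EXPTIME.

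These results concern exact solutions, so they are consistent with the approximation schemes in [2, 6]. Our fixed graphs are large, and we make no claim about the series-parallel case studied in [2, 10, 13].

### 1.3 Methods and credit

Encoding computations in periodic structures goes back to Orlin [15]. Flows over time are harder to program: capacities are constant in time, flow may wait for free, and only totals are prescribed.

For Theorem 1 we run the computation in the *dual* linear program. Node prices decay at two rates, and small perturbations of the prices record a computation table. Geometrically decreasing weights were used to evaluate circuits by static flows in [8]. Here the optimum involves numbers with exponentially many bits, and we must cancel their contribution to obtain a short threshold $K$.

For Theorem 2 we use costs to enforce time windows and to forbid waiting. Costs that decrease with transit time also appear in [11]. We then pack several counters into the time coordinate, in the spirit of Fearnley and Jurdziński [4]. The upper bound uses the parallel matching algorithm of Fenner, Gurjar and Thierauf [5].

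For Theorem 3 we adapt the variable gadget of Even, Itai and Shamir [3]. Pairs of complementary constraints make storage useless.

## 2. Preliminaries

Averaging rates over each interval $[t,t+1)$, $t\in\mathbb Z$, preserves feasibility, value, cost and storage-freeness. Each of our problems is therefore a linear program on the time-expanded network, which has one copy of each node for $t=0,\dots,T-1$. This proves membership in EXPTIME. It also shows that our results hold in discrete time.

We write $z_+=\max(z,0)$, and $[P]\in\{0,1\}$ for the truth value of a statement $P$.

Let $L_0$ be the set of binary encodings $w$ of triples $(M,x,t)$ such that the deterministic Turing machine $M$ accepts $x$ within $t$ steps, with $t$ in binary. This language is EXPTIME-complete and is decidable in time $2^{O(|w|)}$. We use the following form of its computation table.

**Lemma 5.** *There are a finite alphabet $\Sigma$ containing symbols $\#,\triangleright,\mathsf 1,\mathsf 0$, a surjection $\delta:\Sigma^2\to\Sigma$ with $\delta(a,\#)=\#$ for all $a$, and a map $\chi:\Sigma\to\{-1,0,1\}$ with the following property. From $w$ one can compute in polynomial time integers $n\ge1$ and $W>n+2$, of $O(|w|)$ bits, such that the sequence*

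$$X(0)\cdots X(W)=\#\,\triangleright\,\mathsf 1^n\,\mathsf 0^{W-n-2}\,\#,$$

$$X(t)=\delta\big(X(t-W-1),X(t-W)\big)\qquad(t>W)$$

*satisfies the following.*

* *If $w\in L_0$, then $\chi(X(t))\ge0$ for all $t$, and $\chi(X(t))=1$ for some $t<W^2$.*
* *If $w\notin L_0$, then $\chi(X(t))\le0$ for all $t$, and $\chi(X(t))=-1$ for some $t<W^2$.*

*Moreover, $W$ may be taken larger than any prescribed constant.*

*Proof.* Let $n$ have binary expansion $1w$. Fix a machine with one two-way infinite tape that, given $1^{2n}$, recovers $w$ and decides $L_0$ within $\theta=n^{O(1)}$ steps. After halting, its configuration stays unchanged. The input occupies cells $3,\dots,2n+2$, and the head starts on the blank cell 2.

Let $C(i,j)$ be the content of cell $j$ after $i$ steps, including the state if the head is there. It is a fixed function of $C(i-1,j-1)$, $C(i-1,j)$ and $C(i-1,j+1)$. Hence the pair

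$$X(i,j)=\big(C(i,2j-i-1),\,C(i,2j-i)\big)$$

is a fixed function $\delta$ of $X(i-1,j-1)$ and $X(i-1,j)$. Call the blank pair $\mathsf 0$. From column 1 onward, row 0 has the form $\triangleright\mathsf 1^n\mathsf 0\mathsf 0\cdots$. By induction, all columns $j\le0$ stay blank.

Replace column 0 by a new symbol $\#$. It acts as $\mathsf 0$ in the first argument of $\delta$, and $\delta(a,\#)=\#$. To make $\delta$ surjective, add an unused symbol $\bot$ with $\delta(\bot,b)=b$ and $\delta(a,\bot)=\bot$.

Take any $W\ge\theta+n+3$ and put $X(iW+j)=X(i,j)$ for $0\le j<W$. The stated recurrence holds. In row $\theta$ the head lies in a column at most $\theta+2$. Let $\chi$ be $1$ on pairs containing the accepting state, $-1$ on the other pairs containing the rejecting state, and $0$ elsewhere. ∎

Each symbol $q$ occupies an interval $[\alpha_q,\beta_q)$ of the first row $0,\dots,W-1$. If $q$ does not occur there, put $\alpha_q=\beta_q=0$.

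## 3. Generalized flows: proof of Theorem 1

In this section, $t$ ranges over $\{0,\dots,T-1\}$.

### 3.1 Convex functions that networks can minimize

Consider a finite family $y=(y_g)$ of nonnegative sequences, called *signals*. A *term* $\psi$ has a height $H>0$ and a delay $\tau\in\{0,\dots,T\}$. It equals $H$ for $t<\tau$. For $t\ge\tau$ there are two kinds of terms:

* a *step* has $\psi(t)=0$;
* a *wire* from signal $h$ with factor $\kappa>0$ has $\psi(t)=\kappa\,y_h(t-\tau)$.

Constants are steps: take $\tau=T$ for a positive constant and $\tau=0$ for zero.

A *hinge* $e$ consists of a weight $w_e>0$, a signal $g$, a term $\psi_e$, and one of two types. An *upper* hinge contributes $w_e\sum_t(y_g(t)-\psi_e(t))_+$. A *lower* hinge contributes $w_e\sum_t(\psi_e(t)-y_g(t))_+$.

Let $\Phi(y)$ be a finite sum of hinges in which every signal has an upper hinge. Write $H_e,\tau_e,\kappa_e,h_e$ for the data of $\psi_e$, and define

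$$\operatorname{tail}(y)=\sum_{\substack{e\text{ lower}\\ \psi_e\text{ a wire}}}w_e\kappa_e\sum_{t=T-\tau_e}^{T-1}y_{h_e}(t).$$

**Lemma 6.** *One can construct in polynomial time a network and a rational $C$ with the following property. Suppose that $y^*$ minimizes $\Phi$, that all its signals are nonincreasing, and that $\psi_e\le H_e$ at $y^*$ for all $e$. Then the maximum flow value $V$, with or without storage, satisfies*

$$0\le V-C-\Phi(y^*)\le\operatorname{tail}(y^*).$$

*The graph depends only on which signals occur in which hinges, and every $s$–$d$ path has three arcs.*

*Proof.* Let $T_e=\tau_e$ if $\psi_e$ is a step, and $T_e=T$ if it is a wire. Let $b_g$ be the sum of $w_e$ over upper hinges with signal $g$, plus the sum of $w_e\kappa_e$ over lower hinges whose term is a wire from $g$.

Create a node for each signal and each hinge, and the following arcs.

| Arc | Capacity | Transit time | Gain |
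|---|---|---|---|
| $s\to g$ | $b_g$ | $0$ | $1$ |
| $g\to e$, if $e$ has signal $g$ | $b_g$ | $0$ | $1$ |
| $h\to e$, if $\psi_e$ is a wire from $h$ | $b_h$ | $\tau_e$ | $1/\kappa_e$ |
| $e\to d$ | $w_e$ | $T-T_e$ | $H_e$ |

For a hinge $e$ with signal $g$, put $\pi_e(t)=\min\{H_e,y_g(t),\psi_e(t)\}$. Note that $\pi_e(t)=0$ for $t\ge T_e$. Define

$$\Psi(y)=\sum_gb_g\sum_ty_g(t)+\sum_ew_e\Big(T_eH_e-\sum_t\pi_e(t)\Big).$$

*Without storage*, the flow is determined by its values on the middle arcs, whose capacities are redundant. The constraints say that at most $b_g$ leaves $g$ at each time and at most $w_e$ reaches $e$ at each time $t<T_e$. Nothing may reach $e$ later. Give the constraints at $g$ the dual variables $y_g(t)$. The least feasible dual variable of the constraint at $(e,t)$ is then $H_e-\pi_e(t)$. By LP duality, the storage-free optimum equals $\min_{y\ge0}\Psi(y)$.

*With storage*, put $\pi_s=0$, $\pi_d=1$ and $\pi_g=y_g^*$, and evaluate $\pi_e$ at $y^*$. All these potentials are nonincreasing. For any feasible time-expanded flow, summation by parts gives

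$$\sum_{a=(v,v')}\sum_tf_a(t)\big(\gamma_a\pi_{v'}(t+\tau_a)-\pi_v(t)\big)=\text{value}+\sum_{v\ne s,d}\sum_{t=1}^{T-1}\operatorname{inv}_v(t)\big(\pi_v(t-1)-\pi_v(t)\big).$$

The last sum is nonnegative. On the left, the middle arcs contribute at most zero, and the source and sink arcs contribute at most $\Psi(y^*)$. So in both models

$$\min\Psi\le V\le\Psi(y^*).$$

Finally, use $(y-\psi)_+=y-\min(y,\psi)$ and $(\psi-y)_+=\psi-\min(y,\psi)$ to obtain

$$\Psi(y)=\Phi(y)+C+\operatorname{tail}(y)+\sum_ew_e\sum_t\big(\min\{y_g(t),\psi_e(t)\}-H_e\big)_+,$$

where $g$ is the signal of $e$ and

$$C=\sum_ew_eT_eH_e-\sum_{e\text{ lower}}w_e\tau_eH_e.$$

Thus $\Psi\ge\Phi+C$ everywhere, while $\Psi(y^*)=\Phi(y^*)+C+\operatorname{tail}(y^*)$. ∎

### 3.2 A computation with nonincreasing signals

Take the data of Lemma 5, let $k=|\Sigma|$, and set

$$T=W^4,\quad\varepsilon=\frac1{2W^2},\quad\rho=1-\varepsilon,\quad\eta=\frac\varepsilon4,\quad\lambda=1+\eta,\quad\gamma=\frac1{32k}.$$

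Then $\rho^W\ge1/2$ and $\lambda\rho\le1$. For integers $0\le l\le W$, let $c(l)=1-(l-\tfrac12)\varepsilon$. The inequalities $1-l\varepsilon\le\rho^l\le1-l\varepsilon+l^2\varepsilon^2/2$ give

$$\rho^t\ge c(l)\quad(t<l),\qquad\lambda\rho^t\le c(l)\quad(t\ge l).\tag{1}$$

For $t=iW+j$ with $0\le j<W$, define the *base price*

$$p(t)=\gamma^i\rho^j.$$

It satisfies $\lambda p(t+1)\le p(t)$. We represent false by $p(t)$ and true by $\lambda p(t)$. Any sequence of truth values then becomes a nonincreasing signal.

For $q,a,b\in\Sigma$, consider the recurrences

$$\begin{aligned}
r(t)&=\rho\,r(t-1),\qquad r(0)=1,\\
m_q(t)&=\min\{\lambda r(t),\ c(\alpha_q),\ 2[t<\beta_q]\},\\
v_q(t)&=\max\{r(t),\ m_q(t)\},\\
z_{ab}(t)&=\min\{\gamma\rho\,x_a(t-W-1),\ \gamma\,x_b(t-W)\},\\
o_q(t)&=\max\{z_{ab}(t):\delta(a,b)=q\},\\
x_q(t)&=\min\{v_q(t),\ o_q(t)\}.
\end{aligned}$$

Every argument on the right is a term. The wire $\psi_r$ defining $r$ has height 1, and all other wires have height 2. In particular, an argument of $z_{ab}$ that refers to a negative time equals 2. We call the signals other than $r$ *gates*. Let $y^*$ be the unique solution of the recurrences.

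**Lemma 7.** *At $y^*$ we have $r(t)=\rho^t$ and*

$$m_q(t)=\begin{cases}c(\alpha_q),&t<\alpha_q,\\ \lambda\rho^t,&\alpha_q\le t<\beta_q,\\0,&t\ge\beta_q,\end{cases}$$

$$v_q(t)=\rho^t\lambda^{[\alpha_q\le t<\beta_q]},\qquad x_q(t)=p(t)\lambda^{[X(t)=q]}.$$

*For $t<W$ we have $z_{ab}(t)=o_q(t)=2$. For $t\ge W$ we have $o_q(t)=x_q(t)$ and*

$$z_{ab}(t)=\begin{cases}p(t)\lambda^{[X(t-W-1)=a\text{ and }X(t-W)=b]},&W\nmid t,\\ p(t)\lambda^{[b=\#]},&W\mid t.\end{cases}$$

*All signals are nonincreasing, and every term is at most its height.*

*Proof.* The formulas for $m_q$ and $v_q$ follow from (1). For $t<W$, both arguments of $z_{ab}$ equal 2. So $o_q=2$ and $x_q=v_q$, as claimed.

Let $t=iW+j$ with $i\ge1$, and use induction on $t$. If $j\ge1$, then $\gamma\rho\,p(t-W-1)=\gamma\,p(t-W)=p(t)$, which gives the formula for $z_{ab}$.

If $j=0$, the second argument of $z_{ab}$ is $p(t)\lambda^{[b=\#]}$. The first equals 2 if $i=1$, and is at least $\gamma^{i-1}\rho^W\ge2\gamma^i$ otherwise. So the second argument is the minimum.

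In both cases $o_q(t)=p(t)\lambda^{[X(t)=q]}$, because $\delta$ is surjective and $\delta(a,\#)=\#$. Moreover,

$$v_q(t)=\rho^t\ge2^{-i}\rho^j\ge2p(t),$$

so $x_q(t)=o_q(t)$. The last assertion follows from the formulas, (1), $\lambda\rho\le1$ and $\lambda p(t+1)\le p(t)$. ∎

### 3.3 Making the computation optimal

For a gate $g$ with arguments $\psi_1,\psi_2,\dots$, define its penalty at each time by

$$\varphi_g=\begin{cases}y_g+2\sum_i(\psi_i-y_g)_+&\text{for a max gate},\\(2-y_g)_++2\sum_i(y_g-\psi_i)_+&\text{for a min gate}.\end{cases}$$

Give the gates $m_q,z_{ab}$ weight $\omega_g=8$, the gates $v_q,o_q$ weight 4, and the gates $x_q$ weight 2. Put $\mu=\gamma/(1-\gamma)$, $\chi_0=\sum_q\chi(q)$, and

$$B=8\lambda-4\eta+(8k^2-4k+4\eta)\mu+(2k+2\eta-\chi_0)(1+\mu),\qquad\omega_r=\frac{40k+B}\varepsilon.$$

The number $B$ is positive and bounded independently of $W$. It is chosen for a cancellation in §3.4. Define

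$$\Phi(y)=\sum_t\Big(\sum_{\text{gates }g}\omega_g\varphi_g+\sum_{\chi(q)=1}x_q+\sum_{\chi(q)=-1}(2-x_q)_++B\big(r-c(W)\big)_++\omega_r|r-\psi_r|\Big),$$

where everything in the parentheses is evaluated at time $t$. This is a sum of a fixed number of hinges, and every signal has an upper hinge.

**Lemma 8.** *The family $y^*$ minimizes $\Phi$.*

*Proof.* Let $y\ge0$, $\Delta_g(t)=|y_g(t)-y_g^*(t)|$ and $\|\Delta_g\|=\sum_t\Delta_g(t)$.

Fix a gate $g$ and a time $t$. Let $G$ be the maximum or minimum of the gate's arguments, evaluated at $y$. For a max gate,

$$\varphi_g\ge y_g+2(G-y_g)_+=G+|y_g-G|.$$

For a min gate,

$$\varphi_g\ge2-y_g+2(y_g-G)_+=2-G+|y_g-G|.$$

At $y^*$ the penalties are $y_g^*$ and $2-y_g^*$, respectively. Also $|G-y_g^*(t)|\le\sum\kappa\,\Delta_h(t-\tau)$, summed over the gate's wires with $\tau\le t$. Therefore

$$\sum_t\big(\varphi_g(y)-\varphi_g(y^*)\big)\ge\|\Delta_g\|-2\sum_{\text{wires of }g}\kappa\,\|\Delta_h\|.$$

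Similarly, $\sum_t|r-\psi_r|\ge(1-\rho)\|\Delta_r\|$, and this sum is zero at $y^*$. The remaining summands of $\Phi$ are 1-Lipschitz in $x_q$ and $B$-Lipschitz in $r$.

Adding these bounds shows that $\Phi(y)-\Phi(y^*)$ is at least a linear combination of the $\|\Delta_g\|$ with the following coefficients.

| Signal | Coefficient |
|---|---|
| $m_q,\ z_{ab}$ | $8-2\cdot4=0$ |
| $v_q,\ o_q$ | $4-2\cdot2=0$ |
| $x_q$ | $2-1-2\cdot8\cdot k(\gamma\rho+\gamma)\ge0$ |
| $r$ | $\varepsilon\omega_r-B-2k(8\lambda+4)\ge0$ |

Hence $\Phi(y)\ge\Phi(y^*)$. ∎

### 3.4 A short threshold

Let

$$S=\sum_{j<W}\rho^j,\qquad Y=\sum_tp(t)\chi(X(t)).$$

Write $\approx$ for equality up to $O(W^2\rho^T)$, with a constant depending only on $k$. Since $\gamma^{T/W}\le\rho^T$, we have $\sum_tp(t)\approx(1+\mu)S$. Also $\sum_t\rho^t\approx1/\varepsilon$.

Summing the formulas of Lemma 7 over all times and all symbols gives

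$$\begin{aligned}
\sum m_q(t)&=\sum_q\alpha_qc(\alpha_q)+\lambda S,\\
\sum v_q(t)&\approx k/\varepsilon+\eta S,\\
\sum z_{ab}(t)&\approx2k^2W+(k^2+\eta)\mu S+(k-1)\eta\mu,\\
\sum o_q(t)&\approx2kW+(k+\eta)\mu S,\\
\sum x_q(t)&\approx(k+\eta)(1+\mu)S,\\
\sum\chi(q)x_q(t)&\approx\chi_0(1+\mu)S+\eta Y.
\end{aligned}$$

Only the last sum depends on the course of the computation, because the number of true gates in each family is known in advance.

These six sums enter $\Phi(y^*)$ with coefficients $-8,4,-8,4,-2,1$. Their total coefficient of $S$ is exactly $-B$. By (1),

$$B\sum_t\big(\rho^t-c(W)\big)_+=BS-BWc(W).$$

So $S$, whose exact value has exponentially many bits, cancels. We obtain $\Phi(y^*)\approx A+\eta Y$, where

$$\begin{aligned}A={}&2T\big(8k^2+10k+|\chi^{-1}(-1)|\big)-8\sum_q\alpha_qc(\alpha_q)+\frac{4k}\varepsilon\\&-16k^2W+8kW-8(k-1)\eta\mu-BWc(W).\end{aligned}$$

The only lower hinge whose term is a wire of positive delay comes from $|r-\psi_r|$. Hence $\operatorname{tail}(y^*)=\omega_r\rho^T\approx0$. Since $\rho^T\le e^{-W^2/2}$, Lemmas 6–8 give

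$$V=A+C+\eta Y+O\big(W^2e^{-W^2/2}\big).\tag{2}$$

For $t<W^2$ we have $p(t)\ge\gamma^W$. By Lemma 5, $Y\ge\gamma^W$ if $w\in L_0$, and $Y\le-\gamma^W$ otherwise. Once $W$ exceeds a constant, $\eta\gamma^W$ exceeds the error in (2). Therefore

$$w\in L_0\iff V\ge A+C.$$

To make the network lossy, multiply the gains of the middle arcs and the capacities of the sink arcs by $\gamma\rho$. Then halve the gains of the sink arcs. All gains are now at most 1, since every $\kappa_e\ge\gamma\rho$ and every $H_e\le2$. All flow values are multiplied by $\gamma\rho/2$, so we take $K=\gamma\rho(A+C)/2$.

The graph depends only on $\Sigma,\delta,\chi$. All numbers in the instance are rationals of $O(\log W)$ bits, computable in polynomial time. This proves Theorem 1. ∎

## 4. Minimum-cost flows: proof of Theorem 2

### 4.1 Costs enforce time windows

A *window* is a nonempty bounded interval $[\alpha,\beta)$ with integer endpoints. An instance of *windowed transshipment* consists of:

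* a digraph, possibly with loops, in which each arc $e$ has a capacity $u_e$, a window $I_e$, and an integer shift $z_e$ of either sign;
* lists of supplies and demands, each given by a node, a window and a positive rate.

A solution is a family of measurable functions $x_e:\mathbb R\to[0,u_e]$, vanishing outside $I_e$, such that for every node $v$ and almost every $t$,

$$\sum_{e\text{ out of }v}x_e(t)-\sum_{e\text{ into }v}x_e(t-z_e)=\text{supply}_v(t)-\text{demand}_v(t).\tag{3}$$

In particular, flow cannot wait.

**Lemma 9.** *Windowed transshipment reduces in polynomial time to minimum-cost flow over time, with or without storage. The resulting graph is acyclic and does not depend on the numerical data. The value $D$ is maximum for $T$, and $T$ is minimum for $D$.*

*Proof.* We first make the instance bipartite. The original nodes become *suppliers* and keep their supplies. We introduce *consumers*, each with a single demand, and uncapacitated *links* from suppliers to consumers.

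* Each original demand becomes a consumer, linked from its node with delay 0.
* Each arc $e=(v,v')$ becomes a consumer with rate $u_e$ and window $I_e$. It is linked from $v$ with delay 0 and from $v'$ with delay $-z_e$. Node $v'$ gets an additional supply of rate $u_e$ on $I_e+z_e$.

At a time $t\in I_e$, consumer $e$ receives some rate $x_e(t)$ through its first link and $u_e-x_e(t)$ through its second. Using every supply exactly is then equivalent to (3).

Add a large integer $Z$ to all supply windows and all delays, and add $2Z$ to all demand windows. This preserves solvability and makes all endpoints and delays nonnegative. Choose $T$ larger than all of them.

Index the supplies by $i$ and the consumers by $j$, with rates $b_i,b_j$ and windows $[\alpha_i,\beta_i)$, $[\alpha_j,\beta_j)$. Add a node $j'$ for each consumer, and build the following network.

| Arc | Capacity | Transit time | Cost |
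|---|---|---|---|
| $s\to v$, for supply $i$ at $v$ | $b_i$ | $\alpha_i$ | $T-\beta_i$ |
| link $\ell:v\to j$ of delay $\tau_\ell$ | $b_j$ | $\tau_\ell$ | $T-\tau_\ell$ |
| $j\to j'$ | $b_j$ | $0$ | $0$ |
| $s\to j'$ | $b_j$ | $0$ | $2T-\alpha_j$ |
| $j'\to d$ | $b_j$ | $T-\beta_j$ | $0$ |

Let $D=\sum_jb_j\beta_j$. The sink arcs admit at most $D$ units, and strictly less for any smaller horizon. The paths $s\to j'\to d$ attain $D$.

Consider any flow of value $D$. It saturates all sink arcs. Let $g_i(t)$ be the rate arriving at the head of supply arc $i$, and let $h_j(t)$ be the rate on $j\to j'$. Then $g_i$ vanishes before $\alpha_i$. Also $h_j$ vanishes after $\beta_j$, since later flow could never leave $j'$.

Let $\Omega\ge0$ be the sum of $\int_0^T\operatorname{inv}_v(t)\,dt$ over all suppliers and consumers. Inventories vanish at $T$, so integration by parts gives

$$\Omega=\sum_j\int t\,h_j(t)\,dt-\sum_i\int t\,g_i(t)\,dt-\sum_\ell\tau_\ell\int f_\ell.$$

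The arc $s\to j'$ carries $b_j\beta_j-\int h_j$ units, and $\sum_i\int g_i=\sum_\ell\int f_\ell=\sum_j\int h_j$. With $C_0=\sum_j(2T-\alpha_j)b_j\beta_j$, the cost of the flow is therefore

$$C_0+\sum_i\int(t-\beta_i)g_i(t)\,dt+\sum_j\int(\alpha_j-t)h_j(t)\,dt+\Omega.\tag{4}$$

Minimizing each integrand pointwise shows that (4) is at least

$$K=C_0-\tfrac12\sum_ib_i(\beta_i-\alpha_i)^2-\tfrac12\sum_jb_j(\beta_j-\alpha_j)^2.$$

Equality holds exactly when $\Omega=0$ and, almost everywhere, $g_i=b_i\mathbf 1_{[\alpha_i,\beta_i)}$ and $h_j=b_j\mathbf 1_{[\alpha_j,\beta_j)}$. So a flow of value $D$ and cost at most $K$ solves the bipartite instance.

Conversely, take a solution of the bipartite instance and use $s\to j'$ at rate $b_j$ during $[0,\alpha_j)$. This gives a storage-free flow of value $D$ and cost $K$. ∎

### 4.2 Simulating a counter machine

**Lemma 10.** *Windowed transshipment is PSPACE-hard for a fixed digraph with fixed locations of supplies and demands.*

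*Proof.* Fix a PSPACE-complete language $L$. The standard simulation of a Turing machine by counters stores the two halves of the tape as integers [14]. It gives a fixed deterministic machine with $k$ counters, increments, decrements and zero tests, with the following properties.

For an input $w$, the machine starts in state $q_0$ with an integer $n$ encoding $w$ in its first counter and zeros in the others. It always halts, never decrements zero, and keeps all counters below a known bound $M=2^{\mathrm{poly}(|w|)}$. It reaches the halting state $q_{\rm acc}\ne q_0$, with all counters zero, exactly when $w\in L$.

**Configurations as times.** Encode the counters by $t=\sum_ic_iM^{i-1}\in[0,N)$, where $N=M^k$. An increment or decrement of counter $i$ is a transition with shift $\pm M^{i-1}$.

Replace a zero test of counter $i$ by transitions to two new states, each followed by a transition to the appropriate successor. All four transitions have shift 0. The new states are permitted only when $t\bmod M^i$ lies in $[0,M^{i-1})$ or in $[M^{i-1},M^i)$, respectively.

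Thus each state $q$ has a permitted set

$$G_q=\{t\in[0,N):t\bmod P_q\in J_q\},$$

where $P_q$ divides $N$ and $J_q\subseteq[0,P_q)$ is a window. For the original states, take $P_q=N$ and $J_q=[0,N)$.

Call $(q,t)$ a *configuration* if $t$ is an integer in $G_q$. The configurations reachable from $(q_0,n)$ are exactly those of the machine's run. They form a simple path.

**The instance.** For each state $q$, create nodes $q^{\rm gen},q^L,q^R,q^{\rm col}$. All arcs have window $[0,N)$.

* Node $q^{\rm gen}$ has a supply of rate $N/P_q$ on $J_q$, a loop of shift $P_q$ and capacity $N$, and an arc to $q^L$ of shift 0 and capacity 1.
* Node $q^{\rm col}$ has a demand of rate $N/P_q$ on $J_q$, a loop of shift $-P_q$ and capacity $N$, and an arc from $q^R$ of shift 0 and capacity 1.
* There is an arc $q^L\to q^R$ of shift 0. For each transition $q\to q'$ of shift $z$, there is an arc $q^L\to q'^R$ of shift $z$. These arcs have capacity 2.

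Add a supply of rate 1 at $q_0^L$ on $[n,n+1)$ and a demand of rate 1 at $q_{\rm acc}^R$ on $[0,1)$.

Sum (3) at $q^{\rm gen}$ over $t\in\theta+P_q\mathbb Z$, where $\theta\in[0,P_q)$. The loop terms cancel. So the $N/P_q$ rates on $q^{\rm gen}\to q^L$ at these times sum to $(N/P_q)[\theta\in J_q]$. Each rate lies in $[0,1]$, so the arc carries exactly $\mathbf 1_{G_q}$, almost everywhere. This is attainable, with the loop carrying the supply not yet used. In the same way, $q^R\to q^{\rm col}$ must and can carry exactly $\mathbf 1_{G_q}$.

Hence each configuration $(q,t)$ offers one unit at $q^L$ and requests one unit at $q^R$, both during $[t,t+1)$. There is one additional offer at $(q_0,n)$ and one additional request at $(q_{\rm acc},0)$.

**Correctness.** If $w\in L$, send one unit along each transition of the run. Send every remaining offer along its arc $q^L\to q^R$. This meets all requests exactly.

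If $w\notin L$, let $\mathcal R$ be the set of reachable configurations. They offer $|\mathcal R|+1$ units. These units can only serve requests of configurations in $\mathcal R$, which total $|\mathcal R|$. So there is no solution. ∎

Lemmas 9 and 10 prove the hardness part of Theorem 2.

### 4.3 Membership in PSPACE

We need the following fact.

> In a bipartite graph with $N$ vertices and nonnegative integer edge costs at most $N$, the minimum cost of a perfect matching can be computed in space $(\log N)^{O(1)}$.

This follows from Fenner, Gurjar and Thierauf [5, §3]; see [1] for the recent NC algorithm. We recall the derivation.

They construct, in polylogarithmic space, $N^{O(\log N)}$ nonnegative weight functions $\omega$ with $O(\log^2N)$-bit values. Every subgraph with a perfect matching has a unique minimum-weight perfect matching under one of them. Moreover, the perfect matchings of minimum cost $c^*$ are exactly the perfect matchings of their union.

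Let $R$ exceed $N$ times the largest weight. For each $\omega$, take the determinant of the biadjacency matrix with entries $2^{Rc(e)+\omega(e)}$. Its 2-adic valuation is at least $Rc^*$ for every $\omega$, and is less than $R(c^*+1)$ for some $\omega$. These determinants have uniform circuits of quasipolynomial size and polylogarithmic depth, so their bits are computable in polylogarithmic space. This determines $c^*$.

Now scale an instance of minimum-cost flow over time so that its data are integers. Form the time-expanded network, merging all copies of the source and all copies of the sink. If storage is allowed, include holdover arcs of capacity $D$. Replace each arc by parallel arcs of capacity 1. If value $D$ is feasible, there is an integral optimal flow.

Apply the standard reduction from flows to matchings (compare [12]). Each unit arc $a$ gets a left vertex $a^-$ and a right vertex $a^+$.

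* Join $a^-$ to $a^+$ at cost 0. This edge means that $a$ is unused.
* Join $a^-$ to $b^+$ at cost $c_b$ whenever $b\ne a$ starts where $a$ ends.
* Add $D$ left vertices, each joined at cost $c_b$ to every $b^+$ with $b$ leaving the source.
* Add $D$ right vertices, each joined at cost 0 to every $a^-$ with $a$ entering the sink.

The used arcs of a perfect matching form an integral flow of value $D$ with the same cost. Every such flow arises in this way, apart from flow on loops, which can be discarded.

The size and costs of this graph are at most exponential in a polynomial of the input length. Pad it with isolated edges of cost 0 so that the fact applies. Any entry of its description can be recomputed in polynomial space when needed. The matching algorithm therefore runs in polynomial space. This completes the proof of Theorem 2. ∎

## 5. Two commodities: proof of Theorem 3

### 5.1 A system of equations

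Take the data of Lemma 5 and let $\Theta=W^2$. A *variable* is a measurable function $x:[0,\Theta)\to[0,1]$. Its *literals* are $x$ and $\bar x=1-x$. We use equations of the form

$$\sum_{j=1}^m\ell_j(\sigma_j+t)=b\qquad\text{for almost all }t\in[0,\Lambda),\tag{5}$$

where the $\ell_j$ are literals and the integer offsets satisfy $0\le\sigma_j\le\Theta-\Lambda$.

Our system has variables $x_q,y_{qq'},y'_{qq'}$ for $q,q'\in\Sigma$, and the following equations.

1. For each symbol $q$ of the first row, $x_q(\alpha_q+t)=1$ on $[0,\beta_q-\alpha_q)$. Also $x_\#(W+t)=1$ on $[0,1)$.
2. For all $q,q'\in\Sigma$, on $[0,\Theta-W-1)$,
$$x_q(t)+x_{q'}(1+t)+\bar x_{\delta(q,q')}(W+1+t)+y_{qq'}(t)+y'_{qq'}(t)=2.$$
3. For each $q$ with $\chi(q)=-1$, $x_q(t)=0$ on $[0,\Theta)$.

The system is solvable exactly when $w\in L_0$.

Indeed, if $w\in L_0$, put $x_q(t)=[X(\lfloor t\rfloor)=q]$. The first three summands in each equation of type 2 then total at most 2, and $y_{qq'},y'_{qq'}$ make up the difference.

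Conversely, if the first two summands in such an equation equal 1, the third must be 0. By induction on the integer $t<\Theta$, every solution has $x_{X(t)}=1$ almost everywhere on $[t,t+1)$. The equations of type 3 then exclude rejection.

For every equation (5), add its *complement* $\sum_j\bar\ell_j(\sigma_j+t)=m-b$ to the system. This does not change the solutions.

### 5.2 The network

The horizon is $T=2\Theta$. Only equations with $b>0$ are represented in the network. Capacities are 1 and transit times are 0 unless stated otherwise.

For each variable $x$, create an arc $s_1\to x^{\rm in}$ and an arc $x^{\rm out}\to d_1$, the latter with transit time $\Theta$. Join $x^{\rm in}$ to $x^{\rm out}$ by two internally disjoint paths, the *rails* of $x$ and $\bar x$.

The rail of a literal contains one *occurrence arc* for each occurrence of that literal in a represented equation. Occurrence arcs share no endpoints with each other and avoid $x^{\rm in}$ and $x^{\rm out}$. They appear along the rail **in order of nonincreasing offset**.

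For each represented equation $e$ of the form (5), create a node $e$ and an arc $e\to d_2$ of capacity $b$ and transit time $\Theta-\Lambda$. For its $j$th occurrence arc, add:

* an arc from $s_2$ to its tail, with transit time $\sigma_j$;
* an arc from its head to $e$, with transit time $\Theta-\sigma_j$.

Let $D_1$ be $\Theta$ times the number of variables, and let $D_2=\sum_eb_e\Lambda_e$.

The graph is acyclic and its capacities lie in $\{1,2,3\}$. The possible offsets always satisfy $0<1<2<n+2<W<W+1$. So the graph and its capacities do not depend on $w$.

### 5.3 Correctness

Suppose the system has a solution. During $[0,\Theta)$, send commodity 1 along the rail of each literal $\ell$ at rate $1-\ell(t)$. For each occurrence in an equation (5), send commodity 2 from $s_2$ at rate $\ell_j(\sigma_j+t)$ for $t\in[0,\Lambda)$. It crosses the occurrence arc at time $\sigma_j+t$, using exactly the spare capacity. It reaches $e$ at time $\Theta+t$, where the rates sum to $b$, and continues to $d_2$. This flow is storage-free and meets both demands.

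Conversely, suppose both demands are met, with storage allowed.

Commodity 1 never enters an equation node, since no path leads from there to $d_1$. To meet $D_1$, it must saturate every arc $x^{\rm out}\to d_1$ throughout $[0,\Theta)$. By time $t\le\Theta$, at most $t$ units of it have entered the gadget of $x$, and exactly $t$ units have left. So it is never stored in the gadget during this period.

Commodity 1 therefore has a single rate along each rail, and the two rates of a gadget sum to 1 almost everywhere. Define $\ell(t)$ as 1 minus the rate on the rail of $\ell$. This is consistent with $\bar x=1-x$.

By the order of the occurrence arcs, commodity 2 cannot reach an occurrence arc of offset $\sigma$ before time $\sigma$. Hence, for $0\le t\le\Lambda$, the amount that reaches node $e$ by time $\Theta+t$ is at most

$$\sum_j\int_0^t\ell_j(\sigma_j+\theta)\,d\theta.$$

In particular, the arc $e\to d_2$ can be entered only during $[\Theta,\Theta+\Lambda)$. To meet $D_2$, every such arc must be saturated throughout this interval. It follows that

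$$bt\le\sum_j\int_0^t\ell_j(\sigma_j+\theta)\,d\theta\qquad(0\le t\le\Lambda).$$

This also holds trivially when $b=0$. The same inequality for the complementary equation gives the reverse bound. So equality holds for all $t$, and differentiating yields (5).

The demands can therefore be met exactly when $w\in L_0$. This proves Theorem 3. ∎

## 6. Proof of Corollary 4

Every language decidable in time $2^{2n}$ reduces to $L_0$ in polynomial time, with a linear increase in input length. By the time hierarchy theorem, there is a constant $c_0>0$ such that $L_0$ is not decidable in time $O(2^{c_0|w|})$.

The reductions of Sections 3 and 5 run in polynomial time and produce horizons $T\le2^{c_1|w|}$ for a constant $c_1$. An algorithm with running time $T^c\cdot\mathrm{poly}(\text{input length})$ and $c<c_0/c_1$ would decide $L_0$ in time $O(2^{c_0|w|})$, a contradiction. ∎
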